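\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Threshold for Determinization and Regret\\ in Discounted-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regret in discounted-sum games where the environment (Adam) plays word
strategies. Computing it exactly goes through the determinization of
discounted-sum automata, which fails for every rational discount factor
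$\lambda$ other than $1/n$. We show that this failure depends on the number $k$
of letters available to Adam, with a sharp threshold at $k\lambda=1$. Below the
threshold, every automaton with rational data is within $\eps$ of a
deterministic one with $\eps^{-o(1)}$ states. For almost every $\lambda<1/k$, all
automata with rational weights are exactly determinizable. For every
$\lambda<1/k$, randomly perturbing the weights yields an equivalent deterministic
automaton of linear expected size. Each result gives an algorithm for regret,
and each fails above the threshold. Finally, exact determinizability for all
rational data below the threshold is equivalent to a periodicity statement about
the target discounted-sum problem.
\end{abstract}

\section{Introduction}

A controller (Eve) who must act before she knows the behaviour of her
environment (Adam) can be judged by her \emph{regret}: the most she can lose
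compared with a controller who knew that behaviour in advance. Suppose Adam does
not react to Eve, so that he simply spells an infinite word. The game is then a
nondeterministic weighted automaton. Eve builds a run letter by letter, and her
run is compared with the best run on the same word.

If the value of the best run can be produced by a deterministic automaton, then
minimizing regret is an ordinary two-player game. For the discounted sum with
factor $\lambda$, such an automaton always exists when $1/\lambda$ is an integer.
For every other rational $\lambda$ there is a counterexample. This suggests that
determinization depends on the arithmetic of $\lambda$ alone. We show that a
second quantity matters: the rate at which Adam supplies information, compared
with the rate at which discounting makes it irrelevant.

\begin{example}[Fixed or variable income]\label{ex:income}
Let $\lambda=2/5$. One contract pays $t=13/10$ at once. Another pays, in each
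period, an amount chosen by Adam. To know which is better in hindsight we track
the \emph{remainder}: what the second contract still has to pay to catch up. A
payment $d$ changes it from $t$ to $(t-d)/\lambda$.

If the payments are $0$ or $1$, the comparison is undecided only while the
remainder lies in $[0,5/3]$. The first payment must be $1$, which leads to $3/4$.
From there both payments leave the interval. So two letters settle the
comparison, and a finite automaton can follow it.

If the payments are $0$, $1$ or $2$, the interval is $[0,10/3]$, and some payment
always keeps the remainder inside it. We obtain $3/4$, $15/8$, $35/16,\dots$, and
a deterministic automaton needs a state for each of these numbers. The two cases
differ in that $2\lambda<1<3\lambda$.
\end{example}

The example has only two runs. In general, nondeterminism produces many more runs
than words, and one might expect the threshold to depend on the automaton. It does
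not. Every piece of an optimal run is optimal between its endpoints, so its value
is determined by the letters read and by two states. Over $m$ steps, an automaton
with state set $Q$ and $k$ letters thus has at most $|Q|^4k^m$ relevant
differences between two runs. When $k\lambda<1$, this is far fewer than
$\lambda^{-m}$, and the differences generate a self-similar set of dimension less
than one. Our results follow from this observation.

\subparagraph{Previous works.}
Hunter, P\'erez and Raskin~\cite{hpr16} studied regret in discounted-sum games.
Against word strategies, they solved the threshold problem for $\lambda=1/n$ and
showed that its $\eps$-gap version is PSPACE-complete. They left the other
discount factors open, pointing to determinization as the obstacle.
Chatterjee, Doyen and Henzinger~\cite{cdh10} found automata that cannot be
determinized. Boker and Henzinger~\cite{bh14} proved that, among rational factors,
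exactly those of the form $1/n$ guarantee determinization. They also showed that
approximate determinization is in general exponential in the number of bits of
precision. Boker~\cite{boker24} extended exact determinization to reciprocals of
Pisot numbers. The two-run case is tied to the \emph{target discounted-sum
problem} of Boker, Henzinger and Otop~\cite{bho15}, which asks whether a rational
is the discounted sum of an infinite sequence over two given weights. Its
decidability is open.

\subparagraph{Contributions.}
Table~\ref{tab:sum} summarizes our results. For every rational $\lambda<1/k$ and
every automaton with rational weights, approximate determinization is
subexponential in the number of bits of precision. Hence $n$ bits of the regret
of a fixed automaton can be computed in time $2^{o(n)}$. For almost every
$\lambda<1/k$, and for explicit non-Pisot values, all such automata are
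determinizable. Regret is then attained with finite memory and can be computed
exactly. For every $\lambda<1/k$, determinizing an automaton with perturbed weights
costs a constant factor in expectation.

We do not prove that all automata are determinizable for a given rational
$\lambda<1/k$ with non-integer reciprocal. We show instead that this claim, taken
over all $k$ and $\lambda$, is equivalent to an open number-theoretic statement,
called~(P) below, which would decide the target discounted-sum problem. All other
entries of the table are unconditional. We make no claim about decidability above
the threshold.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & $k\lambda<1$: all automata & $k\lambda>1$: some automaton\\
\hline\hline
rational $\lambda\neq 1/n$, error $\eps$
 & $\eps^{-o(1)}$ states (Thm.~\ref{thm:approx})
 & $\eps^{-\Omega(1)}$ states (Prop.~\ref{pro:approx-lower})\\
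\hline
almost every $\lambda$
 & determinizable (Thm.~\ref{thm:ae})
 & not determinizable (Prop.~\ref{pro:exact-lower})\\
\hline
rational $\lambda\neq1/n$
 & determinizable iff (P) (Thm.~\ref{thm:equiv})
 & not determinizable (Prop.~\ref{pro:exact-lower})\\
\hline
every $\lambda$, perturbed weights
 & linear expected size (Thm.~\ref{thm:smooth})
 & a.s.\ not determinizable (Prop.~\ref{pro:smooth-lower})\\
\hline
\end{tabular}
\caption{Determinization over $k\ge2$ letters with discount factor $\lambda$.}
\label{tab:sum}
\end{table}

\subparagraph{Other related works.}
Regret against unrestricted strategies was studied further in~\cite{cpb19}.
Determinizability with accepting states and $\lambda=1/n$ is
decidable~\cite{ad24}. Variants of the universality problem are compared
in~\cite{boker26}. Smoothed analyses of discounted games appear
in~\cite{acl26,ls26}; they concern solving a given game, and could be applied only
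after determinization.

We use several ideas from elsewhere. The gap automaton is due to~\cite{bh14}, and
our lower bounds adapt the two-run examples of~\cite{cdh10,bh14}.
Theorem~\ref{thm:approx} rests on a theorem of Shmerkin~\cite{shmerkin19} and on
the carry rule of rational base numeration~\cite{afs08}. Theorem~\ref{thm:ae} uses
a transversality argument in the tradition of~\cite{solomyak95}; for a single
point and equally spaced digits, see~\cite{jkl22}. The treatment of Salem numbers
uses the conjugate estimates familiar from~\cite{schmidt80}. The probabilistic
step in Theorem~\ref{thm:smooth} is the isolation, or winner gap,
argument~\cite{mvv87,bv06}.

\subparagraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:approx} treats
approximation for rational discount factors. Section~\ref{sec:exact} treats exact
regret as $\lambda$ varies, and Section~\ref{sec:smooth} exact regret as the
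weights vary.

\section{Preliminaries}\label{sec:prelim}

An \emph{automaton} $\Gamma=(Q,q_I,A,\Delta,w)$ has finitely many states, an
alphabet $A$ of $k\ge2$ letters, transitions $\Delta\subseteq Q\times A\times Q$
and weights $w:\Delta\to\mathbb R$. Every state has a transition on every letter.
Given $\lambda\in(0,1)$, a finite or infinite run $\rho=e_0e_1\dots$ has value
$\Val(\rho)=\sum_i\lambda^iw(e_i)$. For a finite or infinite word $x$, we write
$\Gamma(x)$ for the largest value of a run on $x$ from $q_I$. We put
\[
 W=\max_{e}|w(e)|,\qquad B=\frac{2W}{1-\lambda},\qquad\text{so that } B=2W+\lambda B .
\]
Two automata, with the same $\lambda$, are \emph{$\eps$-close} if their values
differ by at most $\eps$ on every infinite word. They are \emph{equivalent} if they
are $0$-close. An automaton is \emph{determinizable} if it is equivalent to a
deterministic one. We write $|\calD|$ for the number of states of $\calD$.

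\subparagraph{Regret.}
A strategy $\sigma$ for Eve chooses each transition after seeing its letter, and
so builds a run $\sigma(x)$ on each $x\in A^\omega$. It has \emph{memory} $m$ if a
machine with $m$ states implements it, given the current letter and the current
state of $\Gamma$. The regret of $\sigma$ is
$\sup_x(\Gamma(x)-\Val(\sigma(x)))$, and $\Reg(\Gamma)$ is the infimum of this
quantity over all $\sigma$.

\begin{lemma}[from~\cite{hpr16}]\label{lem:game}
Let $\calD$ be deterministic and $\eps$-close to $\Gamma$, where $\eps\ge0$. Then
$\Reg(\Gamma)$ is within $\eps$ of the value of a discounted-sum game on
$\Gamma\times\calD$, and Eve has a strategy with memory $|\calD|$ and regret at
most $\Reg(\Gamma)+2\eps$.
\end{lemma}
\begin{proof}
In each round Adam picks a letter, Eve picks a transition of $\Gamma$, and she pays
the weight in $\calD$ minus her own. The worst-case cost of $\sigma$ is
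$\sup_x(\calD(x)-\Val(\sigma(x)))$, which is within $\eps$ of its regret. Such games
have positional optimal strategies~\cite{zp96}.
\end{proof}

For fixed $\lambda$, and uniformly for $\lambda\le1/2$, this game can be solved with
polynomially many arithmetic operations~\cite{hmz13}.

\subparagraph{The gap automaton.}
For a finite word $u$, let $V_u(q)$ be the largest value of a run on $u$ from $q_I$
to $q$, or $-\infty$ if there is none. The \emph{gap} of $q$ is
\[
 g_u(q)=\lambda^{-|u|}\bigl(\Gamma(u)-V_u(q)\bigr),
\]
replaced by $\infty$ if it exceeds $B$. The \emph{gap automaton} $\calG(\Gamma)$ has
the vectors $g_u$ as states. On letter $a$ it moves from $g_u$ to $g_{ua}$ with
weight $\lambda^{-|u|}(\Gamma(ua)-\Gamma(u))$. It may be infinite. Let $N(n)$ be the
number of distinct vectors $g_u$ with $|u|\le n$.

\begin{lemma}[after~\cite{bh14}]\label{lem:gap}
The gap automaton is well defined and equivalent to $\Gamma$, and its transitions
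can be computed from its states. For every $n$, there is a deterministic automaton
with at most $N(n)+1$ states that is $B\lambda^n$-close to $\Gamma$.
\end{lemma}

For completeness, a proof is given in Appendix~\ref{app:prelim}.

\subparagraph{Remainders.}
All our lower bounds on the number of states use the next lemma. Let $\calE$ be a
deterministic automaton, and let $I$ be the interval between its least and its
greatest value on infinite words. Fix $t\in\mathbb R$. If the finite word $u$ leads
$\calE$ back to its initial state, its \emph{remainder} is
$t_u=\lambda^{-|u|}(t-\calE(u))$.

\begin{lemma}\label{lem:distinguish}
Let $\calD$ be deterministic. Suppose that, for some letter $a$ and constant $c$, the
value $\calD(ax)$ is within $\eps$ of $c+\lambda\max\{\calE(x),t\}$ for all
$x\in A^\omega$. If $t_u,t_v\in I$, and $au$ and $av$ lead $\calD$ to the same state,
then
\[
 |t_u-t_v|\le2\eps\bigl(\lambda^{-|u|-1}+\lambda^{-|v|-1}\bigr).
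\]
\end{lemma}
\begin{proof}
Let $x^+$ and $x^-$ maximize and minimize $\calE$. We have
$\max\{\calE(ux),t\}=\calE(u)+\lambda^{|u|}\max\{\calE(x),t_u\}$. Hence
$\lambda^{-|u|-1}(\calD(aux^+)-\calD(aux^-))$ is within $2\eps\lambda^{-|u|-1}$ of
$\max I-t_u$. The former quantity depends only on the state reached on $au$.
\end{proof}

Given \emph{digits} $(d_a)_{a\in A}$ and a number $t$, let $T(d,t)$ be the following
automaton with three states. On its first letter it moves either to a state $\ell$
with weight $0$, or to a state $r$ with weight $\lambda t$. On letter $a$, the state
$\ell$ loops with weight $d_a$ and the state $r$ loops with weight $0$. Its value is
$T(d,t)(ax)=\lambda\max\{\sum_i\lambda^id_{x_i},\,t\}$. So
Lemma~\ref{lem:distinguish} applies to it, with $I=[\min d,\max d]/(1-\lambda)$.

\section{Approximating regret for every rational discount factor}\label{sec:approx}

In this section we show that the gap automaton grows subexponentially below the
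threshold. We first describe its entries as sums of few digits. We then rewrite
these sums in a normal form and count them using a theorem on self-similar
measures.

\begin{theorem}\label{thm:approx}
Let $\Gamma$ have rational weights, and let $\lambda<1/k$ be rational. Then
$N(n)=2^{o(n)}$. Consequently, as $\eps\to0$:
\begin{enumerate}
\item[(i)] $\Gamma$ is $\eps$-close to a deterministic automaton with
$\eps^{-o(1)}$ states;
\item[(ii)] Eve has a strategy with memory $\eps^{-o(1)}$ and regret at most
$\Reg(\Gamma)+\eps$;
\item[(iii)] $\Reg(\Gamma)$ can be computed to within $\eps$ in time $\eps^{-o(1)}$.
\end{enumerate}
The $o(\cdot)$ terms depend on $\Gamma$ and $\lambda$.
\end{theorem}

\subparagraph{Gaps as sums of few digits.}
For now, $\lambda$ and the weights are arbitrary. Fix $m\ge1$ and put
$\mu=\lambda^m$. For $v\in A^m$, let $b(p,v,p')$ be the largest value of a run on $v$
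from $p$ to $p'$, when there is such a run. Define
\[
 D_m=\{\,b(p,v,p')-b(q,v,q') : v\in A^m,\ p,p',q,q'\in Q\,\}.
\]
Then $0\in D_m\subseteq[-B,B]$, and
\begin{equation}\label{eq:few}
 |D_m|\le|Q|^4k^m .
\end{equation}
The \emph{digit graph} has vertex set $[-B,B]$. It has an edge from $y$ to
$(y+d)/\mu$ for each $d\in D_m$ such that this number is again a vertex. Let $X_n$ be
the set of endpoints of paths of length $n$ from $0$.

\begin{lemma}\label{lem:digits}
If $|u|=mn$, then every finite entry of $g_u$ lies in $X_n$. Hence
$N(mn)\le k^m\sum_{i\le n}(|X_i|+1)^{|Q|}$.
\end{lemma}
\begin{proof}
Let $g_u(q)\le B$. Let $\rho$ be a best run on $u$ to $q$, and let $\rho'$ be a run on
$u$ of value $\Gamma(u)$. Let $y_j$ be $\lambda^{-j}$ times the value of the first $j$
transitions of $\rho'$ minus that of the first $j$ transitions of $\rho$. Then
$y_0=0$ and $y_{mn}=g_u(q)$. Since $|y_j|\le2W+\lambda|y_{j+1}|$, backward induction
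gives $|y_j|\le B$ for all $j$.

Cut both runs into blocks of length $m$. Each block is a best run between its
endpoints, since otherwise replacing it would improve the run without changing its
last state. So $y_{m(i+1)}=(y_{mi}+d_i)/\mu$ with $d_i\in D_m$. This proves the first
claim. For the second, every state counted by $N(mn)$ is reached from some $g_u$
with $|u|\in\{0,m,\dots,mn\}$ by a word of length less than $m$. There are at most
$k^m$ such words.
\end{proof}

\subparagraph{Counting the sums.}
We need the following consequence of Shmerkin's work.

\begin{lemma}[from~\cite{shmerkin19}]\label{lem:shmerkin}
Let $F\subseteq\mathbb R$ be finite with $|F|\ge2$, and let $0<\mu<1/|F|$. Suppose there
is $\delta>0$ such that, for every $n\ge1$, distinct words $f\in F^n$ have sums
$\sum_{i<n}f_i\mu^i$ at distance at least $\delta^n$. Let $\nu$ be the law of
$\sum_{i\ge0}f_i\mu^i$ for independent uniform $f_i\in F$, and let
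$s=\log|F|/\log(1/\mu)$. Then for every $\eta>0$ there is $K$ such that
$\nu(J)\le K|J|^{s-\eta}$ for all intervals $J$ of length at most $1$.
\end{lemma}
\begin{proof}
The hypothesis is exponential separation. By Theorem~6.2 of~\cite{shmerkin19}, the
$L^r$ dimension of $\nu$ equals $\min\{s,1\}=s$ for every $r>1$. That is,
\[
 \liminf_{j\to\infty}\frac{-\log_2\sum_J\nu(J)^r}{j(r-1)}=s,
\]
where $J$ ranges over the dyadic intervals of length $2^{-j}$. We may assume
$\eta<s$. For large $j$, each such interval then satisfies
$\nu(J)\le|J|^{(s-\eta/2)(1-1/r)}$. Take $r$ large, and cover an arbitrary interval by
two dyadic intervals of comparable length.
\end{proof}

This lemma does not apply to $D_m$ directly, because different words over $D_m$ may
have the same sum. We remove these coincidences by propagating carries. The point is
that the number of possible carries does not depend on $m$.

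\begin{proof}[Proof of Theorem~\ref{thm:approx}]
After scaling, the weights are integers. Write $\lambda=\alpha/\beta$ in lowest terms,
and put $P=\alpha^m$ and $R=\beta^m$. Then $\mu=P/R$ and $RD_m\subseteq\mathbb Z$. Fix an
integer $C\ge(B+1)/(1-\lambda)$, and let
\[
 F=\{\,(Rd+Pc)\bmod R : d\in D_m,\ c\in\mathbb Z,\ |c|\le C\,\}\subseteq\{0,\dots,R-1\}.
\]
This set contains $0$ and $P$. By~\eqref{eq:few} we have
$|F|\mu\le(2C+1)|Q|^4(k\lambda)^m$. Fix $m$ so large that $|F|\mu<1$.

We check separation. Let $f,f'\in F^n$ differ, and let $j$ be the last position at
which they do. The integer $R^j\sum_i(f_i-f'_i)\mu^i$ is congruent to $(f_j-f'_j)P^j$
modulo $R$. It is non-zero because $P$ and $R$ are coprime. So the two sums are at
distance at least $R^{-n}$, and Lemma~\ref{lem:shmerkin} applies.

Let $y\in X_n$, so that $\mu^ny=\sum_{i<n}d_i\mu^i$ with $d_i\in D_m$. Put $c_n=0$. For
$i=n-1,\dots,0$, define integers $c_i$ and $f_i$ by Euclidean division:
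\[
 Rd_i+Pc_{i+1}=Rc_i+f_i,\qquad 0\le f_i<R .
\]
Since $|c_i|\le B+\mu|c_{i+1}|+1$, induction gives $|c_i|\le C$, and so $f_i\in F$.
Multiplying by $\mu^i$ and summing, the carries cancel:
\[
 \sum_{i<n}f_i\mu^i=R\mu^ny-Rc_0 .
\]
Thus $y$ is determined by the pair $(c_0,f)$. Consider the event that the random
series of Lemma~\ref{lem:shmerkin} starts with $f$. It has probability
$|F|^{-n}=\mu^{ns}$, and on it the series lies within $R\mu^n(B+1/(1-\mu))$ of $-Rc_0$.
These events are disjoint for distinct $f$. There are $2C+1$ choices of $c_0$, so
\[
 |X_n|\,\mu^{ns}=O\bigl(\mu^{n(s-\eta)}\bigr)\qquad\text{for every }\eta>0 .
\]
Hence $|X_n|=2^{o(n)}$, and $N(n)=2^{o(n)}$ by Lemma~\ref{lem:digits}.

Items (i) and (ii) follow from Lemmas~\ref{lem:gap} and~\ref{lem:game} with
$n=O(\log(1/\eps))$. For (iii), build the gap automaton to depth $n$ by breadth-first
search; its entries have $O(n)$ bits. Then run $O(n)$ rounds of value iteration on
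the game of Lemma~\ref{lem:game}.
\end{proof}

\subparagraph{Lower bounds.}
Above the threshold a fixed automaton can already need a power of $1/\eps$.

\begin{proposition}\label{pro:approx-lower}
Let $\lambda>1/k$ be rational with $1/\lambda\notin\mathbb N$. There are $c>0$ and an
automaton over $k$ letters, with rational weights, such that every deterministic
automaton $\eps$-close to it has $\Omega(\eps^{-c})$ states.
\end{proposition}
\begin{proof}
Choose $m$ with $\mu=\lambda^m\le1/2$ and $k^m-1\ge3/\mu$. Write $\mu=P/R$ in lowest
terms, so that $P\ge2$. Let $A=\{0,\dots,k-1\}$. Let $\calE$ be a cycle of $m$ states
in which letter $a$ at position $j\in\{0,\dots,m-1\}$ has weight $a(k/\lambda)^j$. The
values of blocks of $m$ letters are exactly the integers $0,\dots,k^m-1$. Let $\Gamma$
choose, on its first letter, between $\calE$ and a sink, so that
$\Gamma(ax)=\lambda\max\{\calE(x),2\}$.

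Suppose a remainder $t$ lies in $J=[2,3/\mu)\subseteq I$. Then both
$d=\lfloor t\rfloor-1$ and $d=\lfloor t\rfloor-2$ are values of blocks, and both give
$(t-d)/\mu\in J$. Starting from $t=2$, we obtain $2^n$ sequences of $n$ blocks whose
remainders lie in $J\cap P^{-n}\mathbb Z$.

These remainders are distinct. Indeed, two of the sequences differ by $\pm1$ at their
first difference. If their sums were equal, clearing denominators would show that $P$
divides a power of $R$. So the remainders are at distance at least $P^{-n}$. By
Lemma~\ref{lem:distinguish}, the sequences lead to distinct states as soon as
$\eps<\lambda R^{-n}/4$. Take $c=\log2/\log R$.
\end{proof}

\section{Exact regret for almost every discount factor}\label{sec:exact}

We now ask when the gap automaton is finite. When it is, Lemmas~\ref{lem:gap}
and~\ref{lem:game} compute $\Reg(\Gamma)$ exactly, using arithmetic and comparisons in
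$\mathbb Q(\lambda)$, and give an optimal strategy with finite memory. Inclusion,
equivalence and universality of such automata then reduce to optimal paths in a
product of deterministic automata.

\begin{theorem}\label{thm:ae}
Let $\Gamma$ have rational weights. Let $Z_\Gamma$ be the closure in $(0,1/k)$ of the
set of $\lambda$ for which $\calG(\Gamma)$ is infinite. For every $z<1/k$, the Hausdorff
dimension of $Z_\Gamma\cap(0,z]$ is at most $\log k/\log(1/z)<1$. Consequently:
\begin{enumerate}
\item[(i)] for almost every $\lambda<1/k$, all automata over $k$ letters with rational
weights are determinizable;
\item[(ii)] each such automaton is determinizable for a proportion tending to $1$ of
the rationals $\lambda<1/k$, ordered by denominator.
\end{enumerate}
\end{theorem}

The \emph{tails} of a sequence $(d_i)$ with respect to $\mu$ are the numbers
$\sum_{j\ge0}d_{i+j}\mu^j$ for $i\ge0$. The next lemma holds for arbitrary $\lambda$
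and weights.

\begin{lemma}\label{lem:ray}
If $\calG(\Gamma)$ is infinite, then for every $m$ there is a sequence $(d_i)$ over
$D_m$ with $\sum_id_i\lambda^{mi}=0$ whose tails with respect to $\lambda^m$ are
pairwise distinct and lie in $[-B,B]$.
\end{lemma}
\begin{proof}
If finitely many vertices of the digit graph were reachable from $0$, then
$\calG(\Gamma)$ would be finite by Lemma~\ref{lem:digits}. The graph is finitely
branching, so by K\H{o}nig's lemma it has an infinite simple path $0=y_0,y_1,\dots$.
We have $y_i=\mu y_{i+1}-d_i$ with $d_i\in D_m$, and the $y_i$ are bounded. Hence $-y_i$
is the $i$-th tail.
\end{proof}

\subparagraph{Varying the discount factor.}
Let $\calP$ be a finite set of integer polynomials of degree less than $m$. Let
$Z(\calP)$ be the set of zeros in $(0,1)$ of the power series
\[
 f(y)=\sum_{i\ge0}p_i(y)\,y^{mi},\qquad p_i\in\calP,\quad p_0\neq0 .
\]

\begin{lemma}\label{lem:zeros}
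The set $Z(\calP)$ is closed in $(0,1)$. For $z<1$, the Hausdorff dimension of
$Z(\calP)\cap(0,z]$ is at most $\log|\calP|/(m\log(1/z))$.
\end{lemma}

The proof, in Appendix~\ref{app:exact}, treats a multiple zero as a simple zero of a
derivative.

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
We may assume that the weights are integers. Fix $m$ and a transcendental
$\lambda_0<1/k$. The value of a run of length $m$ is an integer polynomial in
$\lambda$ of degree less than $m$. Distinct polynomials take distinct values at
$\lambda_0$. So the runs that define the numbers $b(p,v,p')$ at $\lambda_0$ remain
optimal in a neighbourhood $U$ of $\lambda_0$. There is thus a set $\calP$ of at most
$|Q|^4k^m$ polynomials such that $D_m=\{p(\lambda):p\in\calP\}$ for all $\lambda\in U$.

Suppose $\calG(\Gamma)$ is infinite at some $\lambda\in U$, and take the sequence given
by Lemma~\ref{lem:ray}. Its first tail is $0$ and its second is not, so $d_0\ne0$. Hence
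$\lambda\in Z(\calP)$. Since $Z(\calP)$ is closed, $\lambda_0\in Z_\Gamma$ implies
$\lambda_0\in Z(\calP)$.

So $Z_\Gamma$ is covered by the algebraic numbers together with countably many sets
$Z(\calP)$, where $|\calP|\le|Q|^4k^m$. By Lemma~\ref{lem:zeros},
\[
 \dim\bigl(Z_\Gamma\cap(0,z]\bigr)\le\frac{4\log|Q|+m\log k}{m\log(1/z)} .
\]
Letting $m\to\infty$ gives the bound. In particular $Z_\Gamma$ has Lebesgue measure zero.
Item (i) follows because there are countably many automata. Item (ii) follows because
$Z_\Gamma\cup\{0,1/k\}$ is a compact null set and the Farey fractions are
equidistributed.
\end{proof}

\begin{remark}
Theorems~\ref{thm:approx} and~\ref{thm:ae} depend on $k\lambda<1$ only
through~\eqref{eq:few}. Suppose Adam chooses a letter only in every $h$-th round, the
other letters being fixed. For $m$ divisible by $h$, the factor $k^m$
in~\eqref{eq:few} becomes $k^{m/h}$. Both theorems then hold on these words with
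$k^{1/h}$ in place of $k$. So they also cover discount factors close to $1$, provided
Adam's choices are sparse enough.
\end{remark}

\subparagraph{Explicit discount factors.}
A \emph{Salem number} of degree $d\ge4$ is a real algebraic integer $\theta>1$ whose
other conjugates are $1/\theta$ and $d-2$ numbers of modulus $1$. Salem numbers are not
Pisot numbers.

\begin{proposition}\label{pro:salem}
Let $\theta$ be a Salem number of degree $d$ with $\theta>k^{d-2}$, and let
$\lambda=1/\theta$. Then $\calG(\Gamma)$ is finite for every $\Gamma$ over $k$ letters
with rational weights.
\end{proposition}

For $k=2$, this applies to the root $\theta\approx4.57$ of $y^4-5y^3+3y^2-5y+1$. The
proof is in Appendix~\ref{app:exact}.

\subparagraph{All rational discount factors.}
Consider the following statement, which does not mention automata.
\begin{quote}
(P)\quad Let $\mu\in(0,1)$ be rational, and let $D\subseteq\mathbb Q$ be finite with
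$|D|\mu<1$. If a sequence $(d_i)$ over $D$ has a rational sum $\sum_id_i\mu^i$, then it
has finitely many distinct tails.
\end{quote}
For $|D|=2$, it says that the sequence is eventually periodic. This case is open. It
would decide the target discounted-sum problem, by the results of~\cite{bho15} on
eventually periodic solutions.

\begin{theorem}\label{thm:equiv}
Statement (P) holds if and only if, for every $k\ge2$ and every rational $\lambda<1/k$,
all automata over $k$ letters with rational weights are determinizable. If (P) holds,
then the regret of each of these automata is rational, computable and attained with
finite memory.
\end{theorem}
\begin{proof}
Assume (P). By~\eqref{eq:few} we can choose $m$ with $|D_m|\lambda^m<1$. The set $D_m$
consists of rationals, so (P) excludes the sequence of Lemma~\ref{lem:ray}. Hence
$\calG(\Gamma)$ is finite, and Lemma~\ref{lem:game} applies with $\eps=0$.

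Conversely, let $\mu$, $D$ and $(d_i)$ violate (P), and let $t$ be the sum. Then
$|D|\ge2$. Take $\lambda=\mu$, and consider $T(d,t)$ over the alphabet $D$, each letter
being its own digit. The tails of $(d_i)$ are remainders, and they lie in $I$. There
are infinitely many of them. By Lemma~\ref{lem:distinguish} with $\eps=0$, the
automaton is not determinizable.
\end{proof}

\subparagraph{Lower bounds.}
The next statement covers almost every $\lambda>1/k$, including every rational whose
reciprocal is not an integer.

\begin{proposition}\label{pro:exact-lower}
Let $\lambda>1/k$, and suppose $1/\lambda$ is not an algebraic integer. Over $k$ letters
and with integer weights, there is an automaton with three states that is not
determinizable. There is also an automaton in which the minimal regret is attained, but
by no strategy with finite memory.
\end{proposition}
\begin{proof}
Let $A=\{0,\dots,k-1\}$, $d_a=2a-(k-1)$ and $t=1/\lambda$. Then $I$ has endpoints
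$\pm(k-1)/(1-\lambda)$. The inequality $k\lambda>1$ gives
\begin{equation}\label{eq:cover}
 t\text{ lies in the interior of }I,\qquad\text{and consecutive digits differ by less
 than }\lambda|I| .
\end{equation}
So the intervals $d_a+\lambda I$ cover $I$. Hence there is an infinite word $x$ all of
whose prefixes have remainders in $I$, which means that $\sum_i\lambda^id_{x_i}=t$.

The remainder of a word of length $n$ is a monic integer polynomial of degree $n+1$,
evaluated at $1/\lambda$. As $1/\lambda$ is not an algebraic integer, words of different
lengths have different remainders. By Lemma~\ref{lem:distinguish}, $T(d,t)$ is not
determinizable. For the same reason, no word with sum $t$ is eventually periodic. In
Appendix~\ref{app:exact} we build a game in which every optimal strategy must spell
such a word.
\end{proof}

\section{Exact regret for perturbed weights}\label{sec:smooth}

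In this section $\lambda$ is fixed and arbitrary, and the weights are random. We use the
usual model of smoothed analysis. The transitions of $\Gamma$ are arbitrary. Their
weights are independent and lie in $[-1,1]$, each with a density bounded by $\phi$. A
transition that is the only one for its state and letter may instead have any fixed
weight in $[-1,1]$.

\begin{theorem}\label{thm:smooth}
Let $\lambda<1/k$. Almost surely, $\Gamma$ is equivalent to a deterministic automaton
$\calD$, and
\[
 \mathbb E\,|\calD|\ \le\ |Q|+\frac{2\phi\lambda\,|\Delta|}{(1-2\lambda)(1-k\lambda)} .
\]
With probability at least $1-\delta$, the exact regret and an optimal strategy with
memory $|\calD|$ can be computed with a number of arithmetic operations polynomial in
$|\Delta|$, $\phi$, $1/\delta$ and $1/(1-k\lambda)$.
\end{theorem}

The automaton $\calD$ stores letters in a buffer until they reveal the next transition
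of an optimal run.

\subparagraph{Decided pairs.}
Let $q$ be a state and $u$ a word of length $n\ge1$. For a transition $e$ from $q$ on the
first letter of $u$, let $h(e,u)$ be the largest value of a run on $u$ that starts with
$e$. Let
\[
 \gamma(e,u)=h(e,u)-\max_{e'\ne e}h(e',u),
\]
where $e'$ ranges over the other transitions from $q$ on that letter. If there are none,
$\gamma(e,u)=+\infty$. The pair $(q,u)$ is \emph{decided by} $e$ if
$\gamma(e,u)>2\lambda^n/(1-\lambda)$. All other pairs are \emph{undecided}, including
those in which $u$ is empty.

Every run on $u$ can be continued on any infinite word, and this changes its value by at
most $\lambda^n/(1-\lambda)$. So if $(q,u)$ is decided by $e$, then every optimal run
from $q$ on an infinite extension of $u$ starts with $e$.

\begin{lemma}\label{lem:undecided}
For $n\ge1$, the expected number of undecided pairs $(q,u)$ with $|u|=n$ is at most
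$2\phi|\Delta|k^{n-1}\lambda^n/(1-2\lambda)$.
\end{lemma}
\begin{proof}
If $(q,u)$ is undecided, then a transition $e$ that maximizes $h(e,u)$ satisfies
$0\le\gamma(e,u)\le2\lambda^n/(1-\lambda)$. Fix $e$, $u$ and all weights except $y=w(e)$.
The function $h(e,u)$ is a maximum of affine functions of $y$ with slopes at least $1$.
A run that starts with $e'\neq e$ can use $e$ only at later positions. So $h(e',u)$ is a
maximum of affine functions with slopes at most $\lambda/(1-\lambda)$.

Hence $\gamma(e,u)$ increases with $y$ at rate at least $(1-2\lambda)/(1-\lambda)$. This
is positive because $\lambda<1/k\le1/2$. The event above therefore confines $y$ to an
interval of length $2\lambda^n/(1-2\lambda)$. Its probability is at most $\phi$ times
this length. There are $|\Delta|k^{n-1}$ choices for $e$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Summing Lemma~\ref{lem:undecided} over $n$, and adding the $|Q|$ pairs with an empty
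word, bounds the expected number of undecided pairs by the stated quantity. So their
number is almost surely finite.

The states of $\calD$ are the undecided pairs reachable from $q_I$ with the empty
buffer. From $(q,u)$, on letter $a$, first form $(q,ua)$. While the current pair is
decided by some transition $e$, \emph{commit} to $e$: move to its target and delete the
first letter of the buffer. This ends in an undecided pair, which is the successor. If
$e_0,\dots,e_{l-1}$ were committed, the transition of $\calD$ has weight
$\sum_{j<l}\lambda^{j-|u|}w(e_j)$.

With these weights, the value of $\calD$ on a finite word equals the value of the run
committed so far. By induction, that run is a prefix of an optimal run on every infinite
extension of the word. The buffer has bounded length, so the committed run grows without
bound. Hence $\calD$ is equivalent to $\Gamma$.

A buffer grows by at most one letter per step, so its length is less than $|\calD|$. The
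numbers $h(e,u)$ are obtained by dynamic programming. Thus $\calD$ can be built with a
number of operations polynomial in $|\Delta|$ and $|\calD|$. The last claim follows from
Markov's inequality and Lemma~\ref{lem:game}, since $1-2\lambda\ge1-k\lambda$.
\end{proof}

The same argument applies to integer weights.

\begin{corollary}
Let $\lambda<1/k$, $s=\log k/\log(1/\lambda)$ and $M\ge2$. Among the weight functions
$\Delta\to\{-M,\dots,M\}$, the proportion for which $\Gamma$ is not determinizable is at
most $3|\Delta|M^{s-1}/(2(1-2\lambda))$.
\end{corollary}
\begin{proof}
Divide the weights by $M$. Let $n$ be least with $\lambda^n\le1/M$, so that
$k^{n-1}<M^s$. The interval in the proof of Lemma~\ref{lem:undecided} contains at most
$3/(1-2\lambda)$ of the $2M+1$ possible weights. So the stated quantity bounds the
probability that some pair with $|u|=n$ is undecided. If none is, no buffer of $\calD$
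reaches length $n$, and $\calD$ is finite.
\end{proof}

\subparagraph{Lower bounds.}
The expected size does diverge at the threshold. Beyond it, perturbation does not help.

\begin{proposition}\label{pro:smooth-lower}
Consider the transitions of the automaton $T(d,t)$ over $k$ letters.
\begin{enumerate}
\item[(i)] If $\lambda<1/k$, there are weight distributions with $\phi=1/2$ for which
the least size of an equivalent deterministic automaton has expectation at least
$\lambda/(4(1-k\lambda))$.
\item[(ii)] If $\lambda>1/k$, there is a non-empty open set of weight functions in which
almost every one gives an automaton that is not determinizable.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Give $\ell$ the digits $a/(k-1)$ for $0\le a<k$, and give $r$ the weight $0$. Let the
weights of the initial transitions be uniform in $[-1,1]$. Fix a first letter. Then
Lemma~\ref{lem:distinguish} applies with $\lambda t$ equal to the difference of two such
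weights. This difference has density at least $1/4$ on $[0,1]\supseteq\lambda I$.

We have $t_u\in I$ exactly when $t$ lies in a subinterval of $I$ of length
$\lambda^{|u|}|I|$. This has probability at least $\lambda^{|u|+1}/4$. Since
$k\lambda<1$, distinct words of the same length have distinct remainders. Words of
different lengths have equal remainders for just one value of $t$. So almost surely all
remainders are distinct, and summing over $u$ gives the bound.

(ii) Start from the weights in Proposition~\ref{pro:exact-lower}, scaled into $(-1,1)$,
and perturb all of them. Subtract from the resulting automaton the deterministic one
obtained by deleting $\ell$. This preserves determinizability. On words with a fixed
first letter, the difference has the form required by Lemma~\ref{lem:distinguish}, with
digits and target $t$ close to the scaled original ones.

The conditions~\eqref{eq:cover} are open and invariant under scaling. So there is still
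an infinite word all of whose prefixes have remainders in $I$. If the automaton is
determinizable, two of these prefixes have equal remainders. For fixed digits, this
happens for only countably many $t$. The claim follows by Fubini's theorem.
\end{proof}

\appendix

\section{Missing Proofs From Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:gap}}
Let $\hat g_u$ be the gap vector before large entries are replaced by $\infty$. It is
non-negative and has an entry $0$. The weight on letter $a$ and the next vector are
\[
 c=\max_{(q,a,q')\in\Delta}\bigl(w(q,a,q')-\hat g_u(q)\bigr),\qquad
 \hat g_{ua}(q')=\frac1\lambda\min_{q:(q,a,q')\in\Delta}\bigl(c-w(q,a,q')+\hat g_u(q)\bigr).
\]
Every state has a transition on $a$, so $|c|\le W$. If $\hat g_u(q)>B$, then
$c-w(q,a,q')+\hat g_u(q)>B-2W=\lambda B$. Such a state $q$ neither attains the maximum
defining $c$ nor produces a new gap of at most $B$. So $c$ and $g_{ua}$ can be computed
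from $g_u$ and $a$.

The value of $\calG(\Gamma)$ on a finite word $u$ telescopes to $\Gamma(u)$. These values
converge to $\Gamma(x)$ along the prefixes of $x$, which proves equivalence.

For the last claim, keep the states $g_u$ with $|u|\le n$. Redirect transitions that
leave this set to a sink whose loops have weight $0$. On every word, the first $n$
weights are unchanged, and all weights have absolute value at most $W$. So the value
changes by at most $B\lambda^n$.\qed

\section{Missing Proofs From Section~\ref{sec:exact}}\label{app:exact}

\subsection{Proof of Lemma~\ref{lem:zeros}}
The admissible sequences $(p_i)$ form a compact set, and $f(y)$ is jointly continuous in
the sequence and in $y\in(0,1)$. So $Z(\calP)$ is closed.

The polynomials have degree less than $m$, so they contribute to disjoint sets of
coefficients of $f$. Thus $f\neq0$, and its coefficients are bounded in terms of $\calP$.
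In particular every zero has finite multiplicity. For integers $j\ge0$ and $r\ge1$, let
$Z_{j,r}$ be the set of $y\in(0,z]$ such that some admissible $f$ satisfies
\[
 f^{(j)}(y)=0\qquad\text{and}\qquad|f^{(j+1)}(y)|\ge1/r .
\]
These countably many sets cover $Z(\calP)\cap(0,z]$, so it suffices to bound the
dimension of each.

Let $C>0$ bound $|f^{(j+2)}|$ on $[0,z]$ for all admissible $f$. Let
$y,\tilde y\in Z_{j,r}$ satisfy $|y-\tilde y|\le1/(rC)$. Suppose their witnesses $f$ and
$\tilde f$ share $p_0,\dots,p_{n-1}$. By Taylor's formula at $y$,
\[
 \frac{|y-\tilde y|}{2r}\le|f^{(j)}(\tilde y)|
 =|f^{(j)}(\tilde y)-\tilde f^{(j)}(\tilde y)|=O(n^jz^{mn}),
\]
with a constant independent of $n$, $f$ and $\tilde f$. Cut $(0,z]$ into finitely many
intervals of length at most $1/(rC)$. Within each, group the points of $Z_{j,r}$ by the
first $n$ polynomials of a witness. This covers $Z_{j,r}$ by $O(|\calP|^n)$ sets of
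diameter $O(n^jz^{mn})$. Letting $n\to\infty$ gives the bound.\qed

\subsection{Proof of Proposition~\ref{pro:salem}}
We may assume that the weights are integers. Since $\theta$ is a unit,
$D_m\subseteq\mathbb Z[\theta]$. By~\eqref{eq:few} we can fix $m$ with
$|D_m|^{d-2}\mu<1$, where $\mu=\theta^{-m}$.

Suppose $\calG(\Gamma)$ is infinite. Let $t_0=0,t_1,\dots$ be the distinct tails given by
Lemma~\ref{lem:ray}. They satisfy $t_{i+1}=\theta^m(t_i-d_i)$, so they lie in
$\mathbb Z[\theta]$. Apply the other embeddings of $\mathbb Q(\theta)$ to this recurrence.
Under $\theta\mapsto1/\theta$, the images of the $t_i$ are bounded. Under each of the
$d-2$ embeddings that send $\theta$ to the unit circle, the image of $t_i$ has modulus
$O(i)$.

Let $l\ge1$ and $n=|D_m|^l$. By the pigeonhole principle there are $i<j\le n$ such that
the $l$ digits starting at $i$ equal the $l$ digits starting at $j$. Then
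$0<|t_i-t_j|\le2B\mu^l$. The norm of $t_i-t_j$ is a non-zero integer, so
\[
 1\le O\bigl(\mu^ln^{d-2}\bigr)=O\bigl((|D_m|^{d-2}\mu)^l\bigr).
\]
This is false for large $l$.\qed

\subsection{End of the proof of Proposition~\ref{pro:exact-lower}}
The opening moves follow the initial gadget of~\cite{hpr16}. Let $K=2(k-1)$, and let $H$
be an integer with $H\ge K/(1-\lambda)$. The automaton has the following transitions.
\begin{itemize}
\item On any letter, the initial state moves to $L$ or to $G$, with weight $0$.
\item On letter $0$, the state $L$ moves to a sink with weight $0$, and $G$ moves to the
sink with weight $H+1$. The sink loops with weight $0$.
\item On any other letter, $L$ moves to $\ell_+$ with weight $H-1$ or to $\ell_-$ with
weight $H+1$. On the same letters, $G$ moves with weight $0$ to any of the states $g_b$,
$b\in A$.
\item On letter $a$, the state $\ell_\pm$ loops with weight $\pm d_a$.
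\item On letter $a$, the state $g_b$ moves to any $g_{b'}$. The weight is $0$ if $a=b$,
and $K$ otherwise.
\end{itemize}
So in the states $g_b$ Eve guesses the next letter, and she is paid $K$ whenever Adam
plays a different one.

A strategy that moves to $L$ on some first letter has regret at least $\lambda(H+1)$, as
Adam can continue with $0$. Consider a strategy that always moves to $G$. It has no regret
if the second letter is $0$. Otherwise, let $x_1x_2\dots$ be the remaining letters and
$b_1b_2\dots$ Eve's guesses. Runs through $G$ have value at most $\lambda H$, so a best
run goes through $L$. Her regret on this word is
\begin{equation}\label{eq:echo}
 \lambda\Bigl(H+\Bigl|\sum_{i\ge1}\lambda^id_{x_i}-1\Bigr|
 -K\sum_{i:\,x_i\ne b_i}\lambda^i\Bigr).
\end{equation}

By the first part of the proof, some word $b$ satisfies $\sum_{i\ge1}\lambda^id_{b_i}=1$.
Suppose Eve guesses this word whatever Adam does. Since $|d_a-d_{a'}|\le K$ for all
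letters, \eqref{eq:echo} is then at most $\lambda H$.

Against any strategy that moves to $G$, Adam can play $x_i=b_i$ for all $i$. Then
\eqref{eq:echo} is at least $\lambda H$, with equality only if
$\sum_{i\ge1}\lambda^id_{x_i}=1$. So the minimal regret is $\lambda H$, and it is
attained. If an optimal strategy had finite memory, this word $x$ would be eventually
periodic. We showed that no eventually periodic word has this sum.\qed

\end{document}
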